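# MOTT GAP FOR $U>W$ IN THE TWO-DIMENSIONAL HUBBARD MODEL AT HALF-FILLING WITH HOPPING OF LONG FINITE RANGE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the half-filled Hubbard model with hopping of sufficiently long but finite range $R$ is an insulator once the repulsion $U$ exceeds the bandwidth $W$. The charge gap is at least $U-W-o(1)$ as $R\to\infty$, uniformly in the volume, and the density of states vanishes inside it. The result holds in two dimensions, and in any other fixed dimension, without assumptions on the magnetic state. The best published bound requires $U>(1+\sqrt2)W$ or more. Our threshold is optimal: in an infinitesimal magnetic field the gap tends to $\max(U-W,0)$, the upper bound coming from the first three spectral sum rules. The main new tool is a multiscale lemma which turns an approximate estimate at one length scale into exact charge neutrality. The bound for nearest-neighbor hopping is not improved.

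PACS numbers: 71.10.Fd, 71.27.+a, 71.30.+h

## I. INTRODUCTION

The parent compounds of the cuprate superconductors insulate although their conduction band is half filled. In the picture of Mott and Hubbard [1], the local repulsion splits a band of width $W$ into two subbands a distance $U$ apart, which separate when $U\simeq W$. Rodríguez-Núñez and Schafroth [2] recovered this criterion in two dimensions by fitting a damped one-pole self-energy to the sum rules of Nolting [3]. Their calculation is approximate, and its spectral density is positive at every real frequency, so it describes a depletion of states and not a strict gap.

Exact results are scarce. The nearest-neighbor chain insulates for all $U>0$ [4], and the chain with $1/r$ hopping has a transition at $U=W$ [5]. In higher dimensions the gap is a difference of extensive energies, and gapless spin excitations rule out the usual stability theorems. Grover [6] recently overcame this with an expansion in doublon and holon worldlines. If $w$ is the sum of the moduli of the hopping amplitudes out of a site, he finds

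$$\Delta\ge 2\sqrt{(U/2-w)^2-2w^2}\qquad\text{for } U>2(1+\sqrt2)\,w. \tag{1}$$

Since $W\le 2w$, this does not apply below $U/W=1+\sqrt2$.

In this Letter we reach $U/W=1$ for hopping of long range, scaled in the manner of Kac [7]. The range stays finite when the volume diverges. We switch the hopping off slowly in real time and show that any given large box is then left singly occupied with high probability. A multiscale argument excludes even one extra electron in the whole lattice.

We work on the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $L\ge4R$ even. Distances are taken in the maximum norm, and $B(x,r)$ is the closed ball. The Hamiltonian is

$$H=T+U\sum_x n_{x\uparrow}n_{x\downarrow},\qquad T=\sum_{x,y,\sigma}t(x-y)\,c^\dagger_{x\sigma}c_{y\sigma}, \tag{2}$$

with $t(-x)=t(x)^*$ and $t(0)=0$. For a fixed energy $J$ and each lattice direction $e_i$ we assume

$$t(x)=0\ \text{ for }|x|>R,\qquad |t(x)|\le JR^{-d},\qquad \sum_x|t(x+2e_i)-t(x)|\le J/R. \tag{3}$$

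Let $\varepsilon_-\le0\le\varepsilon_+$ be the extrema of $\varepsilon_k=\sum_xt(x)e^{-ik\cdot x}$ over the Brillouin zone, so that $W=\varepsilon_+-\varepsilon_-$.

One example in $d=2$ has equal amplitudes, of total modulus $w$, to all sites of the opposite sublattice within distance $R$. It has $W=2w$, and for $R=1$ it is the model of Ref. [2]. A frustrated example has equal amplitudes to all sites within distance $R$. There $W\simeq1.22w$ for large $R$, and Eq. (1) needs $U\gtrsim4W$.

Let $\mathcal E_b(N)$ be the lowest energy of $H-bS^z$ with $N$ electrons, where $S^z=(N_\uparrow-N_\downarrow)/2$. The charge gap is

$$\Delta_b=\mu_+-\mu_-,\qquad \mu_\pm=\pm\big[\mathcal E_b(|\Lambda|\pm1)-\mathcal E_b(|\Lambda|)\big]. \tag{4}$$

By the Lehmann representation, the spectral density $A(k,\omega)$ of a half-filled ground state vanishes for $\mu_-<\omega<\mu_+$.

**Theorem 1.** *Given $d,J,U$ and $\delta>0$, there is an $R_0$ such that the following holds for every $R\ge R_0$, every hopping obeying (3), and every even $L\ge4R$. If*

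$$\varepsilon_++2\delta\le\mu\le U+\varepsilon_--2\delta,\qquad |b|\le\delta, \tag{5}$$

*then all ground states of $H-\mu N-bS^z$ have exactly $|\Lambda|$ electrons. In particular, if $U\ge W+4\delta$, then $\Delta_b\ge U-W-4\delta$. This includes zero field.*

**Theorem 2.** *Take hoppings obeying (3) whose bandwidths tend to $W$ as $R\to\infty$. For every $U>0$,*

$$\lim_{b\downarrow0}\ \lim_{R\to\infty}\ \lim_{L\to\infty}\ \max(\Delta_b,0)=\max(U-W,0), \tag{6}$$

*where the two inner limits may be read as either upper or lower limits.*

We begin with the lemma that gives exact neutrality. It makes no reference to the Hamiltonian. Put $q_x=n_x-1$. These operators commute, so we identify an event for the configuration $q$ with its projector. The removal of neutral clusters scale by scale is borrowed from the decoder of Bravyi and Haah [8]; see also Fröhlich and Spencer [9].

**Lemma 1.** *Let $M=241^d$ and $c_0=1/(8M^3)$. Suppose that an integer $\ell\ge1$ and operators $X_y$, $y\in\Lambda$, have the following properties.*

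*(a) For every $x$ and every vector $\Phi$,*

$$\big\|\mathbf 1[q\not\equiv0\text{ on }B(x,\ell)]\,\Phi\big\|\le c_0\|\Phi\|+\max_{y\in B(x,2\ell)}\|X_y\Phi\|.$$

*(b) For every $y$ and $u\ge1$, some number-conserving operator supported in $B(y,u\ell)$ is within $c_0u^{-2d}$ of $X_y$ in norm.*

*Then every eigenvector of $N$ annihilated by all the $X_y$ has $N=|\Lambda|$.*

*Proof.* Set $\ell_k=100^k\ell$ and $q^0=q$. A $k$-cluster is a nonempty subset of the support of $q^k$ with diameter at most $12\ell_k$ and distance greater than $12\ell_k$ from the rest of the support. Distinct $k$-clusters are disjoint. We obtain $q^{k+1}$ from $q^k$ by erasing all $k$-clusters of total charge zero. Thus $\sum_xq^k_x=N-|\Lambda|$ for every $k$.

Whether $x$ is erased at step $j$, and with which cluster, is determined by $q^j$ on $B(x,24\ell_j)$. Also, step $j$ changes the charge of a set $S$ only through clusters that meet both $S$ and its complement. Since $12\ell_{k-1}+24\sum_{j<k}\ell_j\le\ell_k$, we have:

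1. $q^k_x$ depends only on $q$ in $B(x,\ell_k)$.
2. $\sum_Sq^k-\sum_Sq$ depends only on $q$ within distance $\ell_k$ of $\Lambda\setminus S$.

Let $D_k(x)$ be the event that $q^k\not\equiv0$ on $B(x,\ell_k)$, and let $v_k(x,\Phi)=\max_{y\in B(x,2\ell_k)}\|X_y\Phi\|$. With $c_1=1/(2M^2)$, we claim that for all $x$ and $\Phi$

$$\|D_k(x)\Phi\|\le c_1\|\Phi\|+(2M)^kv_k(x,\Phi). \tag{7}$$

For $k=0$ this follows from (a). Assume it for $k$, and cover $B(x,120\ell_k)$ by at most $M$ balls $B(x_j,\ell_k)$ centered in it. For each $i$ whose ball meets $B(x,\ell_{k+1})$, let $E_i$ be the event

$$\sum_{B(x_i,6\ell_k)}q^k\ne0\quad\text{or}\quad D_k(x_j)\text{ occurs for some } j\text{ with }|x_j-x_i|>5\ell_k .$$

Then

$$E_i\le\sum_jD_k(x_j),\qquad D_{k+1}(x)\le\sum_iD_k(x_i)E_i. \tag{8}$$

The first inequality follows from the covering. For the second, take $z\in B(x,\ell_{k+1})$ with $q_z^{k+1}\neq0$, and $i$ with $z\in B(x_i,\ell_k)$. Then $D_k(x_i)$ occurs. If $E_i$ failed, the support of $q^k$ in $B(x,120\ell_k)$ would lie in $B(x_i,6\ell_k)$ and have total charge zero. Since $B(x_i,18\ell_k)\subset B(x,120\ell_k)$, it would be a neutral $k$-cluster, and $z$ would have been erased.

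By properties 1 and 2, $E_i$ depends on the charges in $B(x_i,3\ell_k)$ only through their sum. It therefore commutes with every number-conserving operator supported in that ball. For $\|\Phi\|=1$, hypothesis (b) with $u=100^k$ gives

$$v_k(x_i,E_i\Phi)\le v_k(x_i,\Phi)+2c_0100^{-2dk}.$$

Now apply (7) to $E_i\Phi$ and to $\Phi$, and use (8). Writing $v=v_{k+1}(x,\Phi)$, which bounds every $v_k(x_j,\Phi)$, we get

$$\|D_{k+1}(x)\Phi\|\le M^2c_1\big[c_1+(2M)^kv\big]+M(2M)^k\big[v+2c_0100^{-2dk}\big]\le c_1+(2M)^{k+1}v,$$

because $2M\le100^{2d}$. This proves (7).

Finally take $\ell_k\ge L$. An eigenvector $\Psi$ with $N\ne|\Lambda|$ satisfies $D_k(x)\Psi=\Psi$. If all the $X_y$ annihilate it, (7) gives $\|\Psi\|\le c_1\|\Psi\|$, which is impossible. ∎

Next we construct the operators $X_y$. Assume (5) and let $R$ be large. Constants $C$ depend only on $d,J,U,\delta$, and $O(R^{-\infty})$ means smaller than every inverse power of $R$, with the same uniformity. Set

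$$\theta=R^{-d/2},\qquad\kappa=R^{-1/4},\qquad\tau=R^{1/(32(d+1))},\qquad\ell=\lceil R\tau^2\rceil . \tag{9}$$

Note that $\theta\tau\le\kappa$ and $\theta\ell^{d/2}\le C\tau^d$.

Let $\mathcal A_y$ consist of the Hubbard operators $\eta_{y\sigma}=c_{y\sigma}n_{y\bar\sigma}$ and $\xi_{y\sigma}=c_{y\sigma}-\eta_{y\sigma}$, together with their adjoints. We use two Heisenberg evolutions $A(s)$, both starting at $s=0$ and generated by

$$H(s)=\lambda(s)T+U\sum_xn_{x\uparrow}n_{x\downarrow}-\mu N .$$

The *static* evolution has $\lambda=1$. The *switched* evolution has $\lambda(s)=\lambda_0(s/\tau)$, where $\lambda_0:\mathbb R\to[0,1]$ is a fixed smooth function equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$. Let $\mathcal U$ be the switched propagator from $0$ to $\tau$.

Fix a Schwartz function $F$ whose transform $\hat F(\omega)=\int F(s)e^{-i\omega s}ds$ equals 1 on $[2\delta,U]$ and vanishes for $\omega\le\delta$. As is standard (see Ref. [10]), we filter with the static evolution:

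$$\tilde A=\int F(s)A(s)\,ds. \tag{10}$$

For $A\in\mathcal A_y$, this operator lowers $H-\mu N$ by at least $\delta$ and changes $S^z$ by $\pm1/2$. Hence it annihilates every ground state of $H-\mu N-bS^z$.

**Lemma 2.** *Let $\|\Phi\|=1$, and suppose that $\|\tilde A\Phi\|\le\theta\kappa$ for all $A\in\mathcal A_y$ with $y\in B(x,2\ell)$. Then*

$$\sum_{y\in B(x,\ell)}\|q_y\,\mathcal U\Phi\|^2\le CR^{-1/16}. \tag{11}$$

*Proof.* The transformation $c\to c^\dagger$ sends $t(x)$ to $-t(-x)$ and $\mu$ to $U-\mu$. It preserves the hypotheses and exchanges empty and doubly occupied sites. Since $\eta^\dagger_{y\sigma}\eta_{y\sigma}=n_{y\uparrow}n_{y\downarrow}$, it is enough to bound $\sum_y\|\eta_y(\tau)\Phi\|^2$ for the switched evolution. Omitted spin indices denote spinors or $2\times2$ matrices. Steps 1 to 3 apply to both evolutions, for $|s|\le\tau$.

*Step 1: the local moments are slow.* Put $g_{y\sigma}=[c_{y\sigma},T]=\sum_zt(y-z)c_{z\sigma}$. The anticommutation relations give $\|g_{y\sigma}\|^2=\sum_z|t(z)|^2\le C\theta^2$. The terms of $T$ that involve $y$ thus have total norm at most $C\theta$, so $\|[A,T]\|\le C\theta\|A\|$ for any one-site operator $A$. Direct calculation gives

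$$[\eta_{y\sigma},T]=(Y_yg_y)_\sigma-g^\dagger_{y\bar\sigma}c_{y\bar\sigma}\eta_{y\sigma},\qquad (Y_y)_{\sigma\sigma'}=n_y\delta_{\sigma\sigma'}-c^\dagger_{y\sigma'}c_{y\sigma}. \tag{12}$$

The entries of $Y_y$ commute with the on-site terms of $H(s)$, so $\|Y_y(s)-Y_y\|\le C\theta\tau$. With $\nu=U-\mu\in[2\delta,U]$, we have for all $s$

$$\eta_y(s)=e^{-i\nu s}\eta_y-i\int_0^se^{-i\nu(s-s')}\lambda(s')\,[\eta_y,T](s')\,ds'. \tag{13}$$

Since $\hat F(\nu)=1$, this implies $\|\tilde\eta_y-\eta_y\|\le C\theta$. The hypothesis on $\Phi$ then gives $\|\eta_y(s)\Phi\|\le C\theta\tau$ on $B(x,2\ell)$. There the last term of (12), evolved and applied to $\Phi$, is $O(\theta^2\tau)$.

*Step 2: block averages.* Cut each of the $2^d$ sublattices of spacing 2 into rectangular blocks with between $r$ and $2r$ points per side, where $r=\lfloor\sqrt R\rfloor$. Let $\Pi$ be the orthogonal projector on $\ell^2(\Lambda)$ that averages over blocks. The matrix $\bar t=\Pi t\Pi$ has range at most $2R$ and entries bounded by $JR^{-d}$.

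By (3), each row of $t-\bar t=(1-\Pi)t+\Pi t(1-\Pi)$ has $\ell^1$ norm at most $Cr/R$. Its entries are at most $C\theta^2$, so its $\ell^2$ norm is at most $C\theta\kappa$. Define

$$\gamma_y(s)=(\bar t\,c(s))_y\Phi .$$

This is constant on blocks, has norm at most $C\theta$, and differs from $g_y(s)\Phi$ by $O(\theta\kappa)$. Step 1 now yields

$$[\eta_y,T](s)\Phi=Y_y\gamma_y(s)+O(\theta\kappa),\qquad y\in B(x,2\ell). \tag{14}$$

At other sites the error is $O(1)$.

Let $\mathcal F$ be the Fock space. On $\mathbb C^2\otimes\mathcal F$ we have $Y_y=n_y/2-\vec\sigma\cdot\vec S_y$, where $\vec\sigma$ are the Pauli matrices. A block of $m$ sites holding $n$ electrons has total spin $S\le\min(n,2m-n)/2$, and $\vec\sigma\cdot\vec S$ lies between $-S-1$ and $S$. Therefore the block average $\bar Y$ satisfies

$$0\le\bar Y\le1+1/m .$$

The case $m=1$ gives $0\le Y_y\le2$. The regularized average $Z=\kappa+(1-2\kappa)\bar Y$ obeys $\kappa\le Z\le1-\kappa/2$ and $\|Z-\bar Y\|\le3\kappa$.

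*Step 3: a self-adjoint two-band equation.* Consider the vectors $p^+(s)=\Pi\eta(s)\Phi$ and $p^-(s)=\Pi\xi(s)\Phi$ in $\mathcal H=\ell^2(\Lambda)\otimes\mathbb C^2\otimes\mathcal F$. Then $\gamma=\bar t(p^++p^-)$. Averaging (14) over blocks and using $[\xi,T]=g-[\eta,T]$, we obtain

$$i\dot p^+=(U-\mu)p^++\lambda Z\gamma+O(\theta\kappa),\qquad i\dot p^-=-\mu p^-+\lambda(1-Z)\gamma+O(\theta\kappa)$$

at each site of $B(x,3\ell/2)$. Here $Z$ acts site by site and is independent of time. Introduce

$$\psi=\begin{pmatrix}Z^{-1/2}p^+\\(1-Z)^{-1/2}p^-\end{pmatrix},\qquad V=\begin{pmatrix}Z^{1/2}\\(1-Z)^{1/2}\end{pmatrix}.$$

Then $V^\dagger V=1$, $V^\dagger\psi=p^++p^-$, and

$$i\dot\psi=h(s)\psi+e(s),\qquad h(s)=\begin{pmatrix}U-\mu&0\\0&-\mu\end{pmatrix}+\lambda(s)\,V\bar tV^\dagger . \tag{15}$$

The error satisfies $\|e_y\|\le C\theta\kappa^{1/2}$ on $B(x,3\ell/2)$ and $\|e_y\|\le C\kappa^{-1/2}$ elsewhere.

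The last term of $h(s)$ lies between $\varepsilon_-$ and $\varepsilon_+$. By Weyl's eigenvalue inequalities, the spectrum of $h(s)+\mu$ is contained in

$$[\varepsilon_-,\varepsilon_+]\cup[U+\varepsilon_-,U+\varepsilon_+].$$

This is where the criterion $U>W$ enters. By (5), the spectrum of $h(s)$ lies in $[-U,-2\delta]\cup[2\delta,U]$. Let $P_+(s)$ project on the positive part. Then $P_+(0)=\hat F(h(0))$, while $P_+(\tau)$, for the switched evolution, selects the upper component of $\psi$.

*Step 4: the upper band stays empty.* Let $f>0$ be a weight on $\Lambda$ whose logarithm has Lipschitz constant $1/(R\tau)$. Summing rows and columns of $f\bar tf^{-1}-\bar t$ gives $\|fhf^{-1}-h\|\le C/\tau$. By Gronwall's inequality, the static and switched propagators $\mathcal G$ of $h$ obey

$$\|f\,\mathcal G(s,s')f^{-1}\|\le C,\qquad|s-s'|\le\tau. \tag{16}$$

Using the static evolution, define

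$$P=\int_{-\tau}^{\tau}F(s)e^{-ish(0)}ds,\qquad\chi=\int_{-\tau}^\tau F(s)\psi(s)\,ds .$$

Since $F$ is a Schwartz function, $\|P-P_+(0)\|=O(R^{-\infty})$. The hypothesis on $\Phi$ shows that $\chi$ obeys the same sitewise bounds as $e$. Choose

$$f(y)=\exp\big[-\max(|y-x|-\ell,0)/(R\tau)\big].$$

Its $\ell^2$ norm is at most $C\ell^{d/2}$, and is $O(R^{-\infty})$ outside $B(x,3\ell/2)$. Hence $\|fe\|$ and $\|f\chi\|$ are at most $C\tau^d\kappa^{1/2}$.

Duhamel's formula for the static equation (15), together with (16), gives $\|fP\psi(0)\|\le C\tau^d\kappa^{1/2}$. For the switched equation it then gives

$$\big\|f\,[P_+(\tau)\psi(\tau)-\Theta\psi(0)]\big\|\le C\tau^{d+1}\kappa^{1/2},\qquad\Theta=P_+(\tau)\mathcal G(\tau,0)(1-P). \tag{17}$$

We now use the adiabatic theorem to all orders [11]. Let $h_0+\lambda_0(s/\tau)h_1$ be bounded and self-adjoint, with no spectrum in a fixed interval around zero, and with $\lambda_0$ as above. Then, for every $j$,

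$$\|P_+(\tau)\mathcal G(\tau,0)(1-P_+(0))\|\le C_j\tau^{-j}.$$

The constants are uniform over families with a common gap and common norm bounds, as one sees by applying the theorem to a direct sum. Thus $\|\Theta\|=O(R^{-\infty})$.

Equation (16), with the weight $e^{-|\,\cdot\,-y|/(R\tau)}$, also gives $\|\Theta_{yz}\|\le Ce^{-|y-z|/(R\tau)}$. Take the geometric mean of these two bounds and use $\|\psi_z(0)\|\le C\kappa^{-1/2}$. Summing over $z$ shows that $(\Theta\psi(0))_y=O(R^{-\infty})$, uniformly in $L$.

Let $\mathcal Q$ be the union of the blocks that meet $B(x,\ell)$. On $\mathcal Q$ we have $f\ge1/2$. Since $Z\le1$, Eq. (17) implies

$$\Big(\sum_{y\in\mathcal Q}\|p^+_y(\tau)\|^2\Big)^{1/2}\le C\tau^{d+1}\kappa^{1/2}. \tag{18}$$

*Step 5: from blocks to sites.* Integrating the static version of (13) against $F$ expresses $\eta_y\Phi$ as $\tilde\eta_y\Phi$ plus a time integral of $[\eta_y,T](s')\Phi$. The part with $|s|>\tau$ is $O(R^{-\infty})$. Insert this expression in the switched version of (13) and use (14). For $y\in\mathcal Q$ the result is

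$$\eta_y(\tau)\Phi=Y_yI_y+O(\theta\kappa\tau),$$

where $I_y$ is a sum of time integrals of $\gamma_y$ with scalar coefficients independent of $y$. So $I_y$ is constant on blocks, and $\|I_y\|\le C\theta\tau$. Averaging over a block gives $\bar YI_y=p_y^+(\tau)+O(\theta\kappa\tau)$. Using $Y_y^2\le2Y_y$, the Schwarz inequality and (18), we find

$$\sum_{y\in\mathcal Q}\|Y_yI_y\|^2\le2\sum_{y\in\mathcal Q}\langle I_y,\bar YI_y\rangle\le C\tau^{2d+2}\kappa^{1/2}=CR^{-1/16}.$$

The squared remainders sum to at most $C\tau^{2d+2}\kappa^2$, which is smaller. This proves (11). ∎

*Proof of Theorem 1.* We apply Lemma 1 to

$$X_y=(\theta\kappa)^{-2}\sum_{A\in\mathcal A_y}\mathcal U\tilde A^\dagger\tilde A\,\mathcal U^\dagger . \tag{19}$$

It suffices to check (a) on unit vectors, which we write as $\mathcal U\Phi$. If the maximum in (a) exceeds 1, there is nothing to prove. Otherwise $\Phi$ satisfies the hypothesis of Lemma 2, and the left side of (a) is at most $CR^{-1/32}\le c_0$.

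For (b), replace all the evolutions in (19) by those generated by the terms inside $B(y,u\ell)$. The resulting operator is supported in that ball and conserves $N$. We use the fermionic Lieb–Robinson bound [10,12] in the following form. If a one-site operator of norm 1 is evolved for a total time $s$, then restricting the Hamiltonian to a ball of radius $\rho$ around it changes the result by at most $C\rho^d e^{Cs-\rho/R}$. The constants are independent of $R$ because each hop has length at most $R$ and $\sum_x|t(x)|\le3^dJ$.

In $\mathcal U\tilde A\,\mathcal U^\dagger$, apply this bound to the part of (10) with $|s|\le u\tau$. The exponent is then at most $2Cu\tau-u\tau^2$. For the remaining part use the decay of $F$. The error in $X_y$ is therefore at most $C_j(\theta\kappa)^{-2}(u\tau)^{-j}$ for every $j$. For a fixed large $j$ and all large $R$, this is below $c_0u^{-2d}$ for all $u\ge1$.

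The ground space of $H-\mu N-bS^z$ is spanned by eigenvectors $\Psi$ of $N$. Each is annihilated by all the $\tilde A$, so $X_y\,\mathcal U\Psi=0$. Since $\mathcal U$ conserves $N$, Lemma 1 gives $N=|\Lambda|$. Taking $\mu$ at the two ends of (5) gives $\mu_-\le\varepsilon_++2\delta$ and $\mu_+\ge U+\varepsilon_--2\delta$. ∎

The matching upper bound needs only the three moments used in Ref. [2].

*Proof of Theorem 2.* For $U\le W$ the lower bound is trivial. For $U>W$ it follows from Theorem 1 with $\delta=b$.

For the upper bound, fix $b>0$ and take a half-filled ground state with definite densities $\rho_\sigma=N_\sigma/|\Lambda|$. Put $t_*^2=\sum_x|t(x)|^2\le C\theta^2$. The fully polarized state has energy $-b|\Lambda|/2$, and $\|T\|\le2t_*|\Lambda|$. Comparing energies gives $\rho_\downarrow\le2t_*/b$, which is below $1/2$ for large $R$.

By the sum rules [3], $A_\sigma(k,\omega)\,d\omega$ is a probability measure with

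$$\text{mean }\ \varepsilon_k+m_\sigma,\qquad m_\sigma=U\rho_{\bar\sigma}-\sigma b/2,\qquad\text{variance }\ U^2\rho_\uparrow\rho_\downarrow . \tag{20}$$

Its average over $k$ has mean $m_\sigma$ and variance $\zeta^2/2$, where $\zeta^2=2(t_*^2+U^2\rho_\uparrow\rho_\downarrow)$. Note that $\zeta\to0$ as $R\to\infty$.

The averaged up-spin measure has weight at least $\rho_\uparrow\ge1/2$ on $(-\infty,\mu_-]$. The averaged down-spin measure has weight at least $1-\rho_\downarrow\ge1/2$ on $[\mu_+,\infty)$. Chebyshev's inequality therefore gives $\mu_-\ge m_\uparrow-\zeta$ and $\mu_+\le m_\downarrow+\zeta$.

The interval $(\mu_-+\zeta,\mu_+-\zeta)$, if nonempty, thus lies in $[m_\uparrow,m_\downarrow]$. It contains none of the means $\varepsilon_k+m_\sigma$, since a measure with such a mean and no weight in the gap would have variance greater than $\zeta^2$.

As $|\nabla\varepsilon_k|\le CR$, every point of the band $m_\sigma+[\varepsilon_-,\varepsilon_+]$ is within $CR/L$ of one of these means. After shortening the interval by $CR/L$ at each end, it avoids both bands and so lies between $m_\uparrow+\varepsilon_+$ and $m_\downarrow+\varepsilon_-$. Since $m_\downarrow-m_\uparrow\le U+b$,

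$$\Delta_b\le\max(U+b-W,0)+2\zeta+2CR/L .$$

Taking the limits in the stated order proves (6). ∎

Theorem 1 also constrains approximate self-energies. Inside the gap the exact Green function is real and strictly decreasing in $\omega$. The self-energy is therefore real there, apart from at most one undamped pole for each $k$. A pole with nonzero damping, as in Ref. [2], cannot be exact in this phase.

Equation (15) has the structure of Hubbard's two-pole approximation [1], with operators in place of the spectral weights. Related simplifications are known for infinite-range hopping [13] and for bands whose structure is concentrated in a small part of the zone [14]. An approximation of this kind leaves a small error per unit volume, which cannot by itself resolve the energy of one electron. Lemma 1 removes that obstacle.

To summarize, for long finite hopping range we have proved the insulating criterion $U/W>1$ of Ref. [2], with a strict gap in the density of states and zero compressibility. For these models the threshold of Ref. [6] is lowered by a factor of at least $1+\sqrt2$ as $R\to\infty$. Theorem 2 shows that no lower threshold survives an infinitesimal field.

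The result has three limitations. First, $R_0$ is large and has not been evaluated, so the nearest-neighbor lattice at $U\simeq8t$ remains open. Second, for $U<W$ we have shown only that the gap closes in the limit (6), not that the system conducts at finite $R$. Third, at strictly zero field a gap may persist below $U=W$, as numerical work indicates for the nearest-neighbor square lattice [15].
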